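\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[A sharp Clifford theorem]{A sharp Clifford Theorem for rank-3 Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector bundle, maximal subbundle, Clifford's theorem, K3 surface}
\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 14J28}
\begin{abstract}
We improve the bound of Lange and Newstead for the number of sections of a rank-3 bundle $E$ of degree $d$ on a curve in terms of its degrees of stability $s_1,s_2$. In particular, a special semistable $E$ satisfies $h^0(E)\le \frac d2-\frac25\min(s_1,s_2)+3$. The coefficient $\frac25$ is optimal; for $s_1=s_2$ the earlier coefficient was $\frac16$. We also determine the best linear bound in $s_1$ and $s_2$. The extremal examples live on curves on K3 surfaces.
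\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\ge2$ and $E$ a vector bundle on $X$ of rank $n$ and degree $d$. Denote by $d_r=d_r(E)$ the largest degree of a rank-$r$ subbundle. The {\it degrees of stability}, or Segre invariants, of $E$ are
$$
s_r=s_r(E)=rd-nd_r\qquad(1\le r\le n-1).
$$
Thus $E$ is semistable precisely when no $s_r$ is negative. We call $E$ {\it special} if $h^0(E)h^1(E)\ne0$.

Clifford's inequality $h^0(E)\le\frac d2+n$ holds for all special semistable bundles \cite[Theorem 2.1]{BGN}. For $n=2$, Cilleruelo and Sols \cite{CS} showed that one may subtract $\frac{s_1}2$ from its right-hand side. For $n=3$ put
$$
\sigma=\min(s_1,s_2),\qquad \tau=\max(s_1,s_2).
$$
Lange and Newstead \cite[Theorem 2.3(i)]{LN} proved that a semistable $E$ with $\max(s_1,s_2-s_1)\le d\le 6g-6-\max(s_2,s_1-s_2)$ satisfies
$$
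h^0(E)\le\frac d2-\frac{2\tau-\sigma}6+3, \eqno(1.1)
$$
where 3 can sometimes be lowered to 2. Other refinements of Clifford's inequality, such as those in \cite{Me,LN2,FL}, depend on the geometry of the curve instead. We know of no improvement of (1.1) in terms of $s_1$ and $s_2$.

The purpose of this paper is to find the correct coefficients. We prove that, whenever $s_1\le d\le 6g-6-s_2$ (and so for every special $E$),
$$
h^0(E)\le\frac d2-\Phi+3,\qquad
\Phi=\Phi(s_1,s_2)=\min\left(\frac{\sigma+\tau}5,\ \frac{4\sigma+\tau}{12},\ \frac\sigma2\right). \eqno(1.2)
$$
For $\tau<2\sigma$ this lowers (1.1) by at least $\frac7{30}(2\sigma-\tau)$. For every $(s_1,s_2)$ with $\tau\ge2\sigma$ we show that (1.1) cannot be lowered by more than 2. The integer part of (1.2) is attained by a two-parameter series of stable bundles. These bundles also show that the obvious analogue of the rank-2 theorem, $h^0(E)\le\frac12(d-\sigma)+C$, is false for every constant $C$.

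Section 2 contains the proof of (1.2) (Theorem 2.4). By the Lefschetz principle, the results of that section hold over any algebraically closed field of characteristic 0. Section 3 lists the facts on K3 surfaces that are used for the examples in section 4. In section 5 we deduce the optimality of the coefficients and say what remains open.

\section{Upper bounds for $h^0(E)$}

We first bound $h^0(E)$ in terms of $d_1$ and of $d_2$ separately, and then combine the two estimates. If $D$ is an effective divisor of degree greater than $d_1$, then $H^0(E)$ injects into $H^0(E|_D)$. In particular
$$
h^0(E)\le n\max(d_1+1,0). \eqno(2.1)
$$
For $n=2$ the following proposition is the bound of Cilleruelo and Sols. The numbers $P_j$ in the proof are values of Krawtchouk polynomials, whose use for this problem is due to them \cite{CS}.

\medskip
{\bf Proposition 2.1}: {\it If $E$ is special of rank $n\ge2$, then}
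$$
h^0(E)\le(n-1)d_1+n.
$$

{\it Proof}: Put $m=d_1+1\ge1$ and $N=nm-\chi(E)$. Let $E^{[m]}$ be the bundle on the symmetric product $X^{(m)}$ with fibre $H^0(E|_D)$ at $D$. It contains $H^0(E)\otimes\cO$ as a subbundle, so
$$
c_j(E^{[m]})=0\quad\mbox{for}\quad j>nm-h^0(E)=N-h^1(E). \eqno(2.2)
$$
Let $x,\theta\in H^2(X^{(m)})$ be the usual classes, for which $x^{m-i}\theta^i=i!\binom gi$. For a line bundle $L$ one has $c(L^{[m]})=(1-x)^{m-\chi(L)}e^{\theta/(1-x)}$ (see \cite[Chapter VIII, \S2]{ACGH}). Filtering $E$ by line bundles, we get $c(E^{[m]})=(1-x)^Ne^{n\theta/(1-x)}$. Hence, for $0\le j\le m$, the number $c_j(E^{[m]})x^{m-j}$ is the coefficient $P_j$ of $z^j$ in
$$
f(z)=(1-z)^N\Big(1+\frac{nz}{1-z}\Big)^g=(1-z)^{N-g}(1+(n-1)z)^g.
$$
From $(1-z)(1+(n-1)z)f'=(ng-N-(n-1)Nz)f$ we obtain
$$
(j+1)P_{j+1}=(ng-N-(n-2)j)P_j+(n-1)(j-1-N)P_{j-1}.
$$

Suppose that $h^0(E)\ge(n-1)m+2$. As $P_0=1$, there is a largest $i\le m$ with $P_i\ne0$. By (2.2) we have $i\le m-2$ and $i<N$. The recurrence for $j=i+1$ now reads $(n-1)(i-N)P_i=0$, which is absurd. So $h^0(E)\le(n-1)m+1$. \hfill$\square$

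\medskip
For $d_2$ we need a similar non-vanishing statement on the Grassmannian $G$ of 2-dimensional subspaces of a vector space of dimension $k\ge3$. Let $U$ be the tautological subbundle and $w_1,w_2$ the Chern roots of $U^*$. Put
$$
u_i=\frac{w_i}{1+w_i},\qquad a=u_1+u_2,\qquad b=u_1u_2,\qquad \Lambda=1+a.
$$

{\bf Lemma 2.2}: {\it Let $\nu$ be an integer and $I_j=\int_Gc(U^*)^\nu\Lambda^j$. If $g\ge\max(2,2\nu+4)$, then $I_{g-2}$, $I_{g-1}$ and $I_g$ are not all zero.}

\medskip
{\it Proof}: The integral over $G$ of a symmetric power series $\phi(w_1,w_2)$ is the coefficient of $(w_1w_2)^{k-1}$ in $-\frac12(w_1-w_2)^2\phi$, as one checks on Schur polynomials. Write this coefficient as a formal residue at the origin and substitute $w_i=u_i/(1-u_i)$. This gives
$$
\int_Gc(U^*)^\nu\phi=-\tfrac12\Res\,\Omega\,\phi\,du_1du_2,
$$
where
$$
\Omega=(u_1u_2)^{-k}\big((1-u_1)(1-u_2)\big)^{k-\nu-4}(u_1-u_2)^2.
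$$
With $\partial_i=\partial/\partial u_i$, differentiation yields
\begin{align*}
\sum_i\partial_i\big(u_i(1-u_i)\Omega\Lambda^j\big)
&=\Omega\big[(\nu a-2k+4)\Lambda^j+j(a-a^2+2b)\Lambda^{j-1}\big],\\
\sum_i\partial_i\big(b(1-u_i)\Omega\Lambda^j\big)
&=\Omega\big[((2\nu+2)b-(k-1)a)\Lambda^j+jb(2-a)\Lambda^{j-1}\big].
\end{align*}
The left-hand sides have residue zero. Substituting $a=\Lambda-1$ and writing $B_j=\int_Gc(U^*)^\nu b\Lambda^j$, we find for $j\ge1$
$$
(j-\nu)I_{j+1}=(3j-\nu-2k+4)I_j-2jI_{j-1}+2jB_{j-1}, \eqno(2.3)
$$
$$
(j-2\nu-2)B_j=3jB_{j-1}-(k-1)(I_{j+1}-I_j). \eqno(2.4)
$$

Suppose that $I_{g-2}=I_{g-1}=I_g=0$. Then (2.3) for $j=g-1$ gives $B_{g-2}=0$. For $j\ge g-1$ both $j-\nu$ and $j-2\nu-2$ are positive, so $I_{j-1}=I_j=B_{j-1}=0$ implies $I_{j+1}=B_j=0$. By induction $I_j=0$ for all $j\ge g$. It follows that
$$
0=\int_Gc(U^*)^\nu\Lambda^g(\Lambda-1)^{2k-4}=\int_Gc_1(U^*)^{2k-4}.
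$$
This is impossible, since $\dim G=2k-4$ and $c_1(U^*)$ is ample. \hfill$\square$

\medskip
From now on $E$ has rank 3. We write $E'=E^*\otimes\omega_X$ and $d_1'=d_1(E')$. The bundle $E'$ has degree $6g-6-d$ and degrees of stability $s_2,s_1$. Moreover
$$
d_1'=2g-2-d+d_2=\tfrac13(6g-6-d-s_2).
$$
A {\it subpencil} of $E$ is a line subbundle with at least two independent sections.

\medskip
{\bf Proposition 2.3}: {\it Let $E$ be of rank $3$ with $h^0(E)\ge3$. If $E$ has no subpencil and $2d_1'\ge g$, then}
$$
h^0(E)\le\frac{d_2}2+3.
$$

{\it Proof}: Let $k=h^0(E)$ and let $G$ be the Grassmannian of 2-dimensional subspaces $W\subset H^0(E)$. Since there is no subpencil, each map $W\otimes\cO_X\to E$ is injective. So the cokernels $\cC_W$ form a flat family $\cC$ over $G$.

Let $J=\Pic^{d-d_2-1}(X)$, with theta class $\theta$, and let $\cM$ be a Poincar\'e bundle which is trivial on $J\times\{x_0\}$ for some $x_0\in X$. Every $M\in J$ has Euler characteristic
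$$
\nu=d-d_2-g=g-2-d_1'.
$$
The hypothesis on $d_1'$ says that $g\ge2\nu+4$.

The kernel of a non-zero map $E\to M$ would have degree greater than $d_2$. Hence $\Hom(\cC_W,M)=0$ for all $W$ and $M$, while $\mathrm{Ext}^2$ vanishes on $X$. If $\pi:G\times J\times X\to G\times J$ is the projection, it follows by base change that $\cV=\mathcal Ext^1_\pi(\cC,\cM)$ is a vector bundle. Its class in $K$-theory is $U^*\otimes\pi_!\cM-\pi_!(E^*\otimes\cM)$. By Grothendieck--Riemann--Roch \cite[Chapter VIII, \S2]{ACGH},
$$
\ch(\cV)=(e^{w_1}+e^{w_2})(\nu-\theta)-(3\nu-d-3\theta).
$$
Using $\log c=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j$ and $\Lambda=3-\frac1{1+w_1}-\frac1{1+w_2}$, we get
$$
\rk\cV=d_2+g,\qquad c(\cV)=c(U^*)^\nu e^{\theta\Lambda}.
$$

If $d_2\le2k-7$, then $\rk\cV\le\dim(G\times J)-3$. So for $i=0,1,2$
$$
0=\int_{G\times J}c(\cV)\theta^i=\frac{g!}{(g-i)!}\,I_{g-i},
$$
contrary to Lemma 2.2. Thus $d_2\ge2k-6$. \hfill$\square$

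\medskip
To remove the two hypotheses of Proposition 2.3 we use the base-point-free pencil trick (compare the treatment of hyperelliptic curves in \cite[\S6]{BMNO}). If a line bundle $A$ is generated by two sections, the sequence $0\to A^{-1}\to\cO_X^2\to A\to0$ gives
$$
2h^0(E)\le h^0(E\otimes A^{-1})+h^0(E\otimes A). \eqno(2.5)
$$
The range of degrees in the theorem is the one where $d_1\ge0$ and $d_1'\ge0$. Outside it $h^0(E)$ or $h^1(E)$ vanishes.

\medskip
{\bf Theorem 2.4}: {\it Let $E$ be a vector bundle of rank $3$ and degree $d$ with $s_1\le d\le6g-6-s_2$. Then}
$$
h^0(E)\le\left[\frac d2-\min\left(\frac{\sigma+\tau}5,\ \frac{4\sigma+\tau}{12},\ \frac\sigma2\right)\right]+3.
$$

{\it Proof}: For a bundle $F$ of rank 3 put
$$
\gamma(F)=\deg F-2h^0(F)+6=3g+3-h^0(F)-h^1(F).
$$
Then $\gamma(F')=\gamma(F)$, and the assertion is $\gamma(E)\ge2\Phi$. Assume that $\gamma(E)<2\Phi$; in particular $\gamma(E)<\sigma$.

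\medskip
{\bf Step 1}: {\it Choice of a minimal counterexample.}

Let $\cS$ be the set of bundles $F$ of the form $E\otimes L$ or $E'\otimes L$, with $L$ a line bundle, such that $d_1(F)\ge0$ and $d_1(F')\ge0$. All of them have the same $\sigma$ and $\tau$. Their degrees are bounded, and by (2.1) so are their numbers of sections. We may therefore replace $E$ by a member of $\cS$ which has the least value of $\gamma$ and, subject to this, the least degree.

As $E'\in\cS$, we have $d\le3g-3$. If $h^0(E)\le3$, then $\gamma(E)\ge d\ge s_1\ge\sigma$, which is excluded. So $h^0(E)\ge4$, and the same argument for $E'$ gives $h^1(E)\ge4$. Proposition 2.1 now yields
$$
h^0(E)\le2d_1+3,\qquad h^1(E)\le2d_1'+3. \eqno(2.6)
$$

{\bf Step 2}: {\it $E$ has no subpencil.}

Otherwise two independent sections of $E$ generate an invertible subsheaf $A$ of degree $e$ with $0<e\le d_1$. Then $E\otimes A^{-1}$ belongs to $\cS$ and has smaller degree than $E$, so $\gamma(E\otimes A^{-1})>\gamma(E)$. By (2.5),
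$$
\gamma(E\otimes A^{-1})+\gamma(E\otimes A)\le2\gamma(E).
$$
Hence $\gamma(E\otimes A)<\gamma(E)$, and $E\otimes A\notin\cS$. This means that $d_1(E'\otimes A^{-1})<0$, so $h^0(E'\otimes A^{-1})=0$. Since $d\le 3g-3$, we obtain the contradiction
$$
\gamma(E)>\gamma(E'\otimes A^{-1})=(6g-6-d-3e)+6\ge d-3d_1+6>\sigma.
$$

{\bf Step 3}: {\it The case $2d_1'\ge g$.}

Adding the inequality of Proposition 2.3 to the first one in (2.6) gives $2h^0(E)\le2d_1+\frac12d_2+6$. Therefore
$$
\gamma(E)\ge d-\frac{2(d-s_1)}3-\frac{2d-s_2}6=\frac{4s_1+s_2}6\ge2\Phi,
$$
a contradiction.

\medskip
{\bf Step 4}: {\it The case $2d_1'<g$.}

By the existence theorem of Brill--Noether theory \cite[Chapter V]{ACGH}, $X$ carries a line bundle $A$ of degree $e\le\frac{g+3}2$ generated by two independent sections. By Step 2, $h^0(E\otimes A^{-1})=0$. So (2.5) and Riemann--Roch give
$$
2h^0(E)\le h^0(E)-h^1(E)+3e+h^0(E'\otimes A^{-1}).
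$$
Write $h=h^0(E)+h^1(E)$. Applying (2.1) to $E'\otimes A^{-1}$, we get $h\le3\max(e,d_1'+1)$, and so
$$
2h\le3g+9.
$$
On the other hand, (2.6) gives
$$
3h\le6(d_1+d_1')+18=12g+6-2(s_1+s_2).
$$
Adding these, we find $5\gamma(E)=15g+15-5h\ge2(s_1+s_2)\ge10\Phi$. This contradiction proves the theorem. \hfill$\square$

\medskip
{\bf Corollary 2.5}: {\it Let $E$ be semistable of rank $3$ with $s_1\le d\le6g-6-s_2$. Then
$$
h^0(E)\le\frac d2-\frac{2\sigma}5+3.
$$
If moreover $\tau\le2\sigma$, then}
$$
h^0(E)\le\frac d2-\frac{3\sigma+\tau}{10}+3. \eqno(2.7)
$$

{\it Proof}: For $0\le\sigma\le\tau$ each of the three terms defining $\Phi$ is at least $\frac25\sigma$. If also $\tau\le2\sigma$, each is at least $\frac1{10}(3\sigma+\tau)$. \hfill$\square$

\medskip
{\bf Remark 2.6}: For semistable $E$ we have $\Phi=\frac15(\sigma+\tau)$ when $\tau\le\frac87\sigma$, and $\Phi=\frac1{12}(4\sigma+\tau)$ when $\frac87\sigma\le\tau\le2\sigma$. The right-hand side of (1.1) exceeds that of (2.7) by $\frac7{30}(2\sigma-\tau)$.

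\section{Stable sheaves on K3 surfaces}

Our main examples are restrictions of rigid bundles on K3 surfaces, a source of bundles with many sections that was used in \cite{FO,FL}. We control their subbundles by elementary modifications along the curve, in the manner of Lazarsfeld \cite{La}.

Consider a lattice $\ZZ L\oplus\ZZ D$ in which every square is divisible by 4 and $D^2<0$. Let $H$ be a class with $H^2>0$ whose $L$-coefficient is positive. Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mo}; let $S$ be such a surface. There are no classes of square $-2$, so every class of positive square is ample up to sign, and we may take $H$ to be ample. For the same reason $|H|$ has no base points \cite{SD}. Fix a smooth connected curve $X\in|H|$. Then $\omega_X=\cO_X(H)$ and $2g-2=H^2$.

The orthogonal complement of $D$ contains an ample class $P$, and $P\cdot L>0$ because $P\cdot H>0$. On $S$, {\it stable} and {\it semistable} will refer to torsion-free sheaves and slope stability with respect to $P$. Up to a positive factor, the slope of $\cF$ is $\ell(\cF)/\rk\cF$, where $\ell(\cF)\in\ZZ$ is the $L$-coefficient of $c_1(\cF)$. If saturating a subsheaf does not increase $\ell$, it does not change $c_1$.

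We use two known results (see \cite[Chapters 9 and 10]{Hu}). First, by Mukai \cite{Mu}, a stable sheaf $\cF$ of rank $r$ satisfies
$$
\chi(\cF)\le r+\frac{c_1(\cF)^2+2}{2r}. \eqno(3.1)
$$
Since $4$ divides $c_1(\cF)^2$, this gives
$$
\chi(\cF)\le2+\frac{c_1(\cF)^2}{2r}\qquad\mbox{for } r=1,2. \eqno(3.2)
$$
Secondly, by Kuleshov \cite{Ku}, if $r>0$, $c_1\in\Pic(S)$ and $\chi\in\ZZ$ give equality in (3.1), then there is a semistable sheaf with these invariants.

A stable sheaf with equality in (3.1) is locally free, as one sees by applying (3.1) to its double dual. Equality is preserved by dualizing and by twisting with line bundles.

\medskip
{\bf Lemma 3.1}: {\it Let $\cE$ be a stable bundle of rank $3$ on $S$ with $0<\ell(\cE)<3\ell(\cO_S(H))$, and put $E=\cE|_X$. Then $h^0(E)\ge\chi(\cE)$. Moreover $\cE$ has a subsheaf $\cG$ of rank $3$ with $c_1(\cG)=c_1(\cE)-H$ and}
$$
d_1'=g-1-\chi(\cE)+\chi(\cG).
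$$

{\it Proof}: By stability $h^2(\cE)=h^0(\cE^*)=0$ and $h^0(\cE(-H))=0$. So $h^0(E)\ge h^0(\cE)\ge\chi(\cE)$. Let $M$ be a quotient line bundle of $E$ of least degree, and let $\cG$ be the kernel of $\cE\to M$. Then $d_1'=2g-2-\deg M=g-1-\chi(M)$. \hfill$\square$

\section{Examples}

\begin{center}
{\bf (a) Examples with $\tau\le\frac87\sigma$}
\end{center}

\medskip
{\bf Proposition 4.1}: {\it Let $p,q\ge0$ be integers with $p=q$, $q\ge4p$ or $p\ge4q$. On some curve of genus $4(p+q)+11$ there is a special stable bundle $E$ of rank $3$ with
$$
d=14p+10q+30,\qquad s_1=8p+7q+18,\qquad s_2=7p+8q+18
$$
and $h^0(E)=4p+2q+10$. It gives equality in Theorem 2.4.}

\medskip
{\it Proof}: In section 3 take
$$
L^2=4p,\qquad L\cdot D=2(q-p)+10,\qquad D^2=-20,\qquad H=2L+D.
$$
Then $H^2=8(p+q)+20$ and $H\cdot D=4(q-p)$, and $X$ has the stated genus.

There is a semistable sheaf $\cE_0$ of rank 3 with $c_1=D$ and $\chi=0$. We claim that it is stable. If not, it has a filtration with two or three stable factors. Their first Chern classes are $a_iD$, with the $a_i$ not all zero. By (3.2) the $i$-th factor has $\chi\le2-10a_i^2$ in rank 1 and $\chi\le2-5a_i^2$ in rank 2. The sum is negative in either case, which proves the claim.

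So $\cE=\cE_0(L)$ is a stable bundle of slope 1, with $c_1=3L+D$ and $\chi(\cE)=4p+2q+10$. Its restriction $E$ to $X$ has the stated degree. By Lemma 3.1,
$$
h^0(E)\ge4p+2q+10,\qquad d_1'=2q+\chi(\cG),
$$
where $\cG\subset\cE$ has rank 3 and $c_1(\cG)=L$. We show that
$$
\chi(\cG)\le p+4. \eqno(4.1)
$$

If $\cG$ is stable, this follows from (3.1). Suppose it is not. Subsheaves of $\cE$ have $\ell\le0$ in rank 1 and $\ell\le1$ in rank 2. Hence $\cG$ has a saturated subsheaf $\cT$ of rank 2 with $c_1(\cT)=L+aD$ for some $a$, and $\cT$ is stable. Applying (3.2) to $\cT$ and $\cG/\cT$ gives
$$
\chi(\cG)\le p+4+a(q-p)+5a-15a^2.
$$
So it suffices to show that $a(q-p)\le0$. The saturation of $\cT$ in $\cE$ is stable with the same $c_1$, and the quotient of $\cE$ by it has $c_1=H-aD$. By (3.2) again,
$$
4p+2q+10\le4+\tfrac14(L+aD)^2+\tfrac12(H-aD)^2,
$$
that is,
$$
3a(q-p)\le p+2q+4+5a-15a^2.
$$
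If $a(q-p)>0$, then $p\ne q$ and $3|q-p|<p+2q$. This is false when $q\ge4p$ or $p\ge4q$, so (4.1) holds. Thus $d_1'\le p+2q+4$.

Replacing $(L,D,p,q,\cE_0)$ by $(L+D,-D,q,p,\cE_0^*)$ preserves the hypotheses and $H$, and replaces $E$ by $E'$. So also $h^1(E)\ge2p+4q+10$ and $d_1\le2p+q+4$. Proposition 2.1 now forces
$$
d_1=2p+q+4,\qquad d_1'=p+2q+4.
$$
This gives the stated values of $s_1$ and $s_2$. They satisfy $7\tau\le8\sigma$, so
$$
\frac d2-\Phi+3=\frac d2-\frac{s_1+s_2}5+3=4p+2q+10+\frac45.
$$
By Theorem 2.4, $h^0(E)$ equals the integer part of this number. \hfill$\square$

\medskip
{\bf Remark 4.2}: For $p=q$ we have $d=24p+30$, $s_1=s_2=15p+18$ and $h^0(E)=6p+10$. Letting $p\to\infty$, we see that the coefficient $\frac25$ in Corollary 2.5 cannot be increased, whatever the additive constant. The constant 3 cannot be lowered either, as the bundle $\cO_X^3$ shows.

\medskip
\begin{center}
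{\bf (b) Examples with $\frac87\sigma\le\tau\le2\sigma$}
\end{center}

\medskip
{\bf Proposition 4.3}: {\it Let $k\ge6$ and $y$ be even integers with $y\ge k$ or $y=16$. On some curve of genus $3k+y-13$ there is a special stable bundle $E$ of rank $3$ with
$$
d=6k+y-20,\qquad s_1=\tfrac92k+y-17,\qquad s_2=6k+2y-28
$$
and $h^0(E)\ge k$. The bound of Theorem 2.4 for $E$ is $k+1$.}

\medskip
{\it Proof}: This time take
$$
L^2=6k-20,\qquad L\cdot D=y,\qquad D^2=-8,\qquad H=L+D.
$$
There is a semistable sheaf $\cE$ of rank 3 with $c_1=L$ and $\chi=k$. Its slope is $\frac13$, so it is a stable bundle, and its subsheaves of rank 1 or 2 have $\ell\le0$. The genus of $X$ and the degree of $E=\cE|_X$ are as stated. By Lemma 3.1, $h^0(E)\ge k$. Hence
$$
h^1(E)\ge k-\chi(E)=\chi(\cE(-H))=4k+2y-22>0.
$$

The sheaf $\cG$ of Lemma 3.1 has $c_1=-D$ and is therefore semistable. If it is stable, (3.1) gives $\chi(\cG)\le2$. Otherwise it has two or three stable factors with first Chern classes $a_iD$, not all zero. By (3.2) these have $\chi\le2-4a_i^2$ in rank 1 and $\chi\le2-2a_i^2$ in rank 2, so again $\chi(\cG)\le2$. Now
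$$
s_2=6g-6-d-3d_1'=2g-2+3(2-\chi(\cG)).
$$
Every bundle of rank 3 has $s_2\le2g$, by the theorem of Mukai and Sakai \cite{MS}. So $s_2=2g-2=6k+2y-28$.

Next let $\cN\subset\cE$ be the preimage of a line subbundle of $E$ of degree $d_1$. It contains $\cE(-H)$, and with $B=L+2D$ we have
$$
c_1(\cN)=-B,\qquad \chi(\cN)=k+y-8+d_1,\qquad B^2=6k+4y-52>0.
$$
We claim that
$$
\chi(\cN)\le4+\tfrac14B^2. \eqno(4.2)
$$

If $\cN$ is stable, this follows from (3.1). Suppose it is not. A torsion-free quotient of $\cN$ of rank 1 receives a non-zero map from the stable bundle $\cE(-H)$ of slope $-\frac23$, so it has $\ell\ge0$. Hence rank-2 subsheaves of $\cN$ have $\ell\le-1$. It follows that $\cN$ has a saturated subsheaf $\cT$ of rank 1 with $c_1(\cT)=aD$ for some $a$, and that $\cN/\cT$ is stable. By (3.2),
$$
\chi(\cN)\le4+\tfrac14B^2+\tfrac12a(y-16)-6a^2.
$$
This proves (4.2) if $y=16$. Since $y\ge6$, it also proves (4.2) if $a\le0$. Finally, the saturation of $\cT$ in $\cE$ still has $c_1=aD$, and the quotient of $\cE$ by it is stable. So (3.2) gives
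$$
k\le4-4a^2+\tfrac14(L-aD)^2=\tfrac32k-1-\tfrac12ay-6a^2.
$$
Thus $ay<k$, and $a\le0$ whenever $y\ge k$. This completes the proof of (4.2).

Inequality (4.2) says that $d_1\le\frac k2-1$, and Proposition 2.1 forces equality. This gives $s_1$. The values found satisfy $\frac87s_1\le s_2\le2s_1$ and $\frac d2-\frac1{12}(4s_1+s_2)=k-2$, whence the last assertion. \hfill$\square$

\medskip
\begin{center}
{\bf (c) Examples with $\tau\ge2\sigma$}
\end{center}

\medskip
By duality we may assume $s_2\ge2s_1$. Note that $s_1+s_2=3(d-d_1-d_2)$ is always divisible by 3. As in \cite[\S4]{LN}, we use elementary transformations of a split bundle on a hyperelliptic curve.

\medskip
{\bf Proposition 4.4}: {\it Let $s_1,s_2$ be integers with $0\le2s_1\le s_2$ and $3\mid s_1+s_2$, and put $d=s_2-s_1$. On every hyperelliptic curve of genus $g\ge2d+2$ there is a bundle $E$ of rank $3$ with these invariants and}
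$$
h^0(E)\ge\left[\frac d2-\frac{2s_2-s_1}6\right]+1.
$$

{\it Proof}: Put $m=\frac13(s_2-2s_1)$, so that $0\le m\le d$ and the right-hand side is $[\frac m2]+1$. Choose a line bundle $L_1$ of degree $m$ with this number of sections, and general line bundles $L_2,L_3$ of degree 0. Since $g>2d$, no $L_i\otimes L_j^{-1}$ with $i\ne j$ is a difference of two effective divisors of degree at most $d$.

Let $E\supset E_0=L_1\oplus L_2\oplus L_3$ be obtained by elementary transformations at $d-m$ distinct points. At each of them choose the kernel of the map on fibres to be a line contained in no coordinate plane. Then $\deg E=d$, and the $L_i$ and $L_i\oplus L_j$ are subbundles of $E$.

Let $F\subset E$ be a proper non-zero subbundle with $\deg F\ge0$, and put $F_0=F\cap E_0$. If $F$ has rank 1, then $\deg F_0\ge m-d$, so a non-zero map $F_0\to L_i$ has at most $d$ zeros. If $F$ has rank 2, then $\deg(E_0/F_0)\le d$, so a non-zero map $L_i\to E_0/F_0$ has at most $d$ zeros. In both cases such a map can exist for only one $i$. Hence $F$ is one of the $L_i$ or $L_i\oplus L_j$. So $d_1=d_2=m$, which gives the required $s_1$ and $s_2$, and $h^0(E)\ge h^0(L_1)$. \hfill$\square$

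\section{Optimality of the coefficients}

Proposition 4.4 shows that the coefficients of (1.1) are correct for $\tau\ge2\sigma$. For $\tau\le2\sigma$ we compare Theorem 2.4 with an arbitrary bound of the same shape. By duality it is enough to treat $s_1\le s_2$.

\medskip
{\bf Proposition 5.1}: {\it Let $f(x,y)$ be continuous and homogeneous of degree $1$ on the cone $0<x\le y\le2x$. Suppose there is a constant $C$ such that
$$
h^0(E)\le\frac d2-f(s_1,s_2)+C
$$
for all curves and all special stable bundles $E$ of rank $3$ with $s_1\le s_2\le2s_1$.}
\begin{enumerate}
\item[(i)] {\it We have $f(x,y)\le\Phi(x,y)$ whenever $y/x$ lies in}
$$
R=\{1\}\cup\left[\tfrac{13}{12},\tfrac87\right]\cup\left\{\tfrac43\right\}\cup\left[\tfrac{16}{11},2\right].
$$
\item[(ii)] {\it If $f$ is convex, for instance a maximum of linear forms, then $f(x,y)\le\frac1{10}(3x+y)$ on the whole cone.}
\item[(iii)] {\it If $f$ is non-decreasing in each variable, then $f\le\frac{36}{35}\Phi$ on the whole cone.}
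\end{enumerate}

\medskip
{\it Proof}: The bundles of Propositions 4.1 and 4.3 satisfy $h^0(E)\ge\frac d2-\Phi+2$. So $f(s_1,s_2)\le\Phi(s_1,s_2)+C-2$ for those with $s_1\le s_2$. Every point of $R$ is a limit of their ratios $s_2/s_1$ with $s_1\to\infty$. Dividing by $s_1$ gives (i).

In particular $f(1,1)\le\frac25$ and $f(1,2)\le\frac12$, and (ii) follows by convexity.

For (iii), let $\rho$ lie in one of the three components $(\alpha,\beta)$ of $[1,2]\setminus R$. By (i) and monotonicity,
$$
f(1,\rho)\le\min\Big(\frac\rho\alpha\,\Phi(1,\alpha),\ \Phi(1,\beta)\Big).
$$
After division by $\Phi(1,\rho)$, the first term increases with $\rho$ and the second decreases. In the three intervals they agree at $\rho=\frac{25}{24},\frac{32}{27},\frac{15}{11}$, with the values $\frac{50}{49},\frac{36}{35},\frac{60}{59}$ respectively. \hfill$\square$

\medskip
{\bf Remark 5.2}: Thus (2.7) is the best linear bound for $\tau\le2\sigma$, and $\Phi$ is the best possible function whenever $\tau/\sigma\in R$. We have not decided whether $\Phi$ can be improved on the three remaining intervals; by (iii), a monotone replacement could gain less than 3 per cent. These statements concern bounds which, like (1.1), have a correction term independent of $d$ and $g$. For particular $d$ and $g$ better bounds can hold, as Proposition 2.1 shows when $d$ is close to $s_1$.

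\end{document}
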